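# Convergence Rates for Partially-Commutative Polynomial Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Partially-commutative polynomial optimization builds semidefinite relaxations directly on the quotient algebra defined by a commutation graph. These relaxations converge, but no general error bound is available. We prove one for projective measurements whose commutation graph has no induced cycle of length four. For an objective $p$ of degree $k$, the error at level $d$ is at most $C(k/d)^2\|p\|_1$. The constant depends on the maximum degree of the graph and on the number of outcomes, but not on the number of measurements. The same bound holds for a much smaller local monomial basis. This gives a polynomial-time approximation scheme for the quantum value on a class of graphs where the classical value is hard to approximate. For unitary variables we obtain a polynomial rate. The condition on the graph is sharp: with an induced four-cycle and at least three outcomes, no computable rate exists.

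## 1 Introduction

The NPA hierarchy [NPA08, DLTW08, PNA10] approximates optimization problems over operators of unrestricted dimension by a sequence of semidefinite programs (SDPs). Mishra, Bermejo Morán and Pironio [MBP26] recently introduced partially-commutative polynomial optimization (PCPO), in which a graph specifies which variables commute and the SDPs are written on the resulting quotient algebra. Projective and unitary relations can be absorbed in the same way [BM26]. This produces compact relaxations, but gives no information on how far a given level is from the optimum.

In general no such information can exist. Lin's theorem $\mathrm{MIP}^{co}=\mathrm{coRE}$ [Lin25] implies that the optimum is already uncomputable for four unitaries whose commutation graph is a square [GS25]. This answered a question from [FNT14].

Positive results cover special situations. For measurements without commutation relations, a finite level is exact [JKM26]. For chordal graphs the underlying group is virtually free, so its positive elements are sums of squares (see [NT13] and the account in [JKLM26]). Explicit rates have been proved for the Pauli algebra [ABRB26, KLM26], where the dimension is fixed and the bounds become small only at levels proportional to the number of qubits. For Bell scenarios, a level of the hierarchy can be rounded to approximately commuting operators [CV15], but these are not feasible for the original problem. We know of no earlier rate even for the pentagon, the simplest contextuality scenario that is not of Bell type [KCBS08].

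In this paper we show that the square is the only obstruction. On every graph without an induced square, the hierarchy for projective measurements converges at rate $O(1/d^2)$. On graphs of bounded degree the rate is uniform in the number of measurements.

The proof turns a feasible moment matrix into exactly commuting measurements, adding one measurement at a time. It uses a cutoff that varies slowly with the degree of the monomials. Related slow interpolations appear in [Oza13, CV15], and our second-order estimate for the cutoff is a version of the IMS localization formula [CFKS87]. Approximating almost-representations by compressions of true ones is the theme of [FFW26], which obtains qualitative results for unitaries on chordal graphs and leaves graphs without squares open.

Section 2 defines the relaxations and states the results. Section 3 contains the dilation argument. Section 4 derives the rates and the approximation scheme, and explains why squares must be excluded.

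## 2 PCPO with projective measurements

### 2.1 Notation and definitions

Let $\mathcal G=(X,E)$ be a commutation graph on $n$ letters. Write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. We call $\mathcal G$ *square-free* if it has no induced cycle of length four. Equivalently, the common neighbours of any two non-adjacent letters form a clique.

Each letter $x$ stands for a projective measurement $(P_{x,a})_a$ with $q_x$ outcomes, where $2\le q_x\le q$. We encode it by the unitary $\sum_a \omega_x^aP_{x,a}$, where $\omega_x$ is a primitive $q_x$-th root of unity. The quotient by the commutation and projective relations is then the group algebra of
$$
G=\langle X\mid x^{q_x}=1,\ xy=yx\text{ for }\{x,y\}\in E\rangle .
$$
For $Y\subseteq X$, the group $G_Y$ is defined in the same way from the induced subgraph. All representations are unitary.

A *syllable* is a power $x^m$ of a letter, possibly trivial. The degree of $g\in G$ is the least number of syllables with product $g$. For $p=\sum_g p_g\,g$ we set $\|p\|_1=\sum_g|p_g|$. Each projector is a combination of syllables with $\|P_{x,a}\|_1=1$. Our bounds therefore also hold for the degree and coefficient norm of any expansion of $p$ in projectors.

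### 2.2 SDP relaxations

Fix a Hermitian $p\in\mathbb C[G]$ of degree at most $k$, where $k\ge1$.

> **PCPO problem.**
> $$p^{\rm opt}=\inf_{\pi}\ \inf_{\|\psi\|=1}\langle\psi,\pi(p)\psi\rangle,$$
> where $\pi$ ranges over all representations of $G$.

Let $B\subset G$ be finite, with $1\in B$ and $\operatorname{supp}p\subseteq B^{-1}B$.

> **SDP relaxation with basis $B$.**
> $$p_B=\min_y\ \sum_g p_g\,y(g)\quad\text{s.t.}\quad y(1)=1,\quad \big(y(g^{-1}h)\big)_{g,h\in B}\succeq0 .$$

This is the quotient relaxation of [MBP26] for our relations. Every feasible $y$ satisfies $|y(g)|\le1$, so
$$
0\le p^{\rm opt}-p_B\le2\|p\|_1. \tag{1}
$$
The usual level $d$ takes for $B$ the set $B_d$ of all elements of degree at most $d$.

We also use a smaller basis. Suppose $\mathcal G$ has maximum degree at most $\Delta$, and put $\kappa=\Delta^2+1$. For each $g\in\operatorname{supp}p$, fix a word of at most $k$ syllables representing $g$. Let $F$ consist of all suffixes of these words and of their inverse words, including the empty suffix. The *local basis* $B_d^{\rm loc}$ consists of all products $wf$, where $f\in F$ and $w$ is a product of $d$ syllables whose letters lie within distance $\kappa$ of a common vertex. Then
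$$
B_d^{\rm loc}\subseteq B_{d+k},\qquad |B_d^{\rm loc}|\le n\,|F|\,\big(q(\Delta+1)^\kappa\big)^d. \tag{2}
$$

### 2.3 Main results

**Theorem 1.** *For every $\Delta$ there is a constant $c=c(\Delta)$ with the following property. If $\mathcal G$ is square-free with maximum degree at most $\Delta$, then*
$$
0\le p^{\rm opt}-p_B\le q^{c}\,\frac{k^2}{d^2}\,\|p\|_1 .
$$
*This holds for $B=B_d^{\rm loc}$ with $d\ge1$, and for $B=B_d$ with $d\ge k$.*

**Corollary 2.** *Fix $\Delta$ and $q$. On square-free graphs of maximum degree at most $\Delta$, the value $p^{\rm opt}$ can be computed to within $\varepsilon\|p\|_1$ in time $2^{O(k/\sqrt\varepsilon)}$ times a polynomial in the input size.*

For unitary variables we drop the relations $x^{q_x}=1$ and measure degree by word length in the letters $x^{\pm1}$.

**Theorem 3.** *For unitary variables on a square-free graph of maximum degree at most $\Delta$, and for $d\ge k$,*
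$$
0\le p^{\rm opt}-p_{B_d}\le C\,d^{-\alpha}\|p\|_1,
$$
*where $\alpha>0$ depends only on $\Delta$, and $C$ only on $\Delta$ and $k$.*

**Example.** The theorems apply to all cycles of length at least five, all graphs of girth at least five, and all chordal graphs. They also apply to non-chordal graphs with triangles, such as the icosahedron. Our running example is the pentagon.

## 3 Dilation of locally commuting measurements

### 3.1 Statement and conventions

In this section, $O(\eta)$ denotes a number or an operator of norm at most $q^{c}\eta$, where $c$ depends only on $\Delta$. We call $\eta$ *small* if $\eta\le q^{-c_0}$ for a sufficiently large $c_0=c_0(\Delta)$. If $H\subseteq K$ are Hilbert spaces, $P_H$ is the projection onto $H$, and operators on $H$ are extended by zero to $K$.

A *system* on $H$ is a family of unitaries $u(x)$, $x\in X$, with $u(x)^{q_x}=1$. No commutation is assumed. For a word $w$ we write $u(w)$ for the corresponding product. A representation $\pi$ on $K\supseteq H$ is *$\eta$-close to $u$ at $x$ on $S\subseteq H$* if
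$$
\big\|(P_H\pi(s)-u(s))|_S\big\|\le\eta\quad\text{for every syllable $s$ of $x$}.
$$
Given a closed subspace $H_0\subseteq H$, let $H(v,R,j)$ be the closed span of the spaces $u(w)H_0$, where $w$ is a product of $j$ syllables whose letters lie within distance $R$ of $v$.

**Proposition 4.** *Let $\mathcal G$ be square-free with maximum degree at most $\Delta$. Let $u$ be a system on $H$, let $H_0\subseteq H$ be a closed subspace, let $\varepsilon\ge0$, and let $\ell\ge1$ be an integer. Suppose that*
$$
\big\|[u(s),u(s')]\,|_{H(v,\kappa,\kappa(2\ell+1))}\big\|\le\varepsilon \tag{3}
$$
*for every $v$ and all syllables $s,s'$ of adjacent letters of $N[v]$. Then some representation of $G$ on a space $K\supseteq H$ is $O(\varepsilon+\ell^{-2})$-close to $u$ on $H_0$ at every letter.*

We argue by induction on $\Delta$. For $\Delta=0$, the system is already a representation. From now on we assume the proposition for $\Delta-1$. We use it only with $H_0=H$ and $\ell$ large, in the following form.

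> **Induction hypothesis.** On a square-free graph of maximum degree at most $\Delta-1$, let $u$ be a system on $H$ whose syllables commute along edges up to $\varepsilon$ in operator norm. Then there is a representation $\sigma$ on a space containing $H$ with $P_H\sigma(s)|_H=u(s)+O(\varepsilon)$ for all syllables $s$.

The first lemma passes from syllables to words.

**Lemma 5.** *Let $\pi$ be $\eta$-close to $u$ on $S$ at every letter under consideration.*

*(a) For each syllable $s$, $\ \|(\pi(s)-u(s))|_S\|\le\sqrt{2\eta}$.*

*(b) Let $w=s_k\cdots s_1$, and let $\xi,\zeta$ be unit vectors. Suppose that $u(w')\xi\in S$ for every suffix $w'$ of $w$, and $u(w')\zeta\in S$ for every suffix $w'$ of $w^{-1}$. Then $|\langle\zeta,(\pi(w)-u(w))\xi\rangle|\le k^2\eta$.*

*Proof.* Part (a) follows from
$$
\|\pi(s)\xi-u(s)\xi\|^2=2\operatorname{Re}\langle u(s)\xi,(u(s)-P_H\pi(s))\xi\rangle .
$$
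For (b), write
$$
(\pi(w)-u(w))\xi=\sum_{j=1}^k\pi(s_k\cdots s_{j+1})\,\xi_j,\qquad \xi_j=(\pi(s_j)-u(s_j))\,u(s_{j-1}\cdots s_1)\xi .
$$
We have $\|P_H\xi_j\|\le\eta$ and $\|\xi_j\|\le\sqrt{2\eta}$. The same telescoping shows that $\pi(s_k\cdots s_{j+1})^*\zeta$ lies within $(k-j)\sqrt{2\eta}$ of a unit vector of $H$. The $j$-th term thus contributes at most $\eta+2(k-j)\eta$, and these bounds sum to $k^2\eta$. ∎

In the next two subsections we are given a representation $\pi$ of $G_Y$ on $K\supseteq H$, and we add a letter $v\notin Y$. We put $L=N(v)\cap Y$ and $r=q_v$, so that $G_{L\cup\{v\}}=G_L\times\mathbb Z_r$.

### 3.2 Attaching a measurement to its neighbours

We first make $v$ commute with $L$, ignoring the other letters. Lemma 5(a) only controls $\pi-u$ to order $\sqrt\eta$. The purpose of the construction is to lose only $O(\eta)$, and to do so on the whole of $K$.

**Lemma 6.** *Let $\eta\ge\ell^{-2}$ be small. Let $S\subseteq S'\subseteq H$ be closed subspaces such that $u(w)S\subseteq S'$ for every product $w$ of $2\ell+1$ syllables of $L\cup\{v\}$. Assume that:*

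1. *$\pi$ is $\eta$-close to $u$ on $S'$ at every letter of $L$;*
2. *$\|[u(s),u(s')]|_{S'}\|\le\eta$ for all syllables $s,s'$ of adjacent letters of $L\cup\{v\}$.*

*Then there is a representation $\rho$ of $G_L\times\mathbb Z_r$ on a space containing $K$ whose compression $\Psi(g)=P_K\rho(g)|_K$ satisfies*
$$
\Psi(s)=\pi(s)+O(\eta)\ \text{ for all syllables $s$ of $L$},\qquad \Psi(v^m)|_S=u(v^m)|_S .
$$

*Proof.* Throughout, $s$ and $s'$ are syllables of $L$.

*Levels and cutoff.* Let $S_0$ be the closed span of the spaces $u(v^m)S$. Let $S_{j+1}$ be the closed span of $S_j$ and the spaces $u(v^m)u(s)S_j$. Then $S_\ell\subseteq S'$. Denote by $\mathsf E$ the projection onto $S_\ell$, and put $\mathsf Q=1-P_H$.

Decompose $K$ into levels. Level $0$ is $S_0$, level $j$ is $S_j\ominus S_{j-1}$ for $0<j<\ell$, and level $\ell$ is $K\ominus S_{\ell-1}$. The spectral projections $\Pi_a$ of $u(v)=\sum_a\omega_v^a\Pi_a$ preserve the levels. Each $u(s)$ is block tridiagonal, because both $u(s)$ and $u(s)^*=u(s^{-1})$ map $S_j$ into $S_{j+1}$. Each of the three block diagonals of a contraction has norm at most $1$.

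Let $\theta=\arccos r^{-1/2}$, and let $\Theta$ act on level $j$ as the scalar $\theta_j=j\theta/\ell$. Define self-adjoint operators on $K$ by
$$
X_a=\cos\Theta\ \Pi_a+\frac{\sin\Theta}{\sqrt{r-1}}\,(1-\Pi_a),\qquad a=0,\dots,r-1 .
$$
Then $X_a=\Pi_a$ on level $0$, and $X_a=r^{-1/2}$ on level $\ell$. Moreover,
$$
\sum_aX_a^2=1,\qquad M:=r^{-1/2}\sum_aX_a=\cos(\theta-\Theta)\ \ge\ r^{-1/2}.
$$
The map $\mathcal T(W)=\sum_aX_aWX_a$ is a contraction and preserves adjoints. Since level $\ell$ contains the ranges of $1-\mathsf E$ and $\mathsf Q$,
$$
\mathcal T\big((1-\mathsf E)W(1-\mathsf E)\big)=(1-\mathsf E)W(1-\mathsf E),\qquad \mathcal T(\mathsf QW)=\mathsf QWM. \tag{4}
$$

*Step 1: $\mathcal T(u(s))=u(s)+O(\eta)$.* Let
$$
\bar u=\frac1r\sum_m u(v^m)u(s)u(v^{-m}).
$$
This is a block tridiagonal contraction commuting with every $\Pi_a$. On its $(i,j)$ block, $\mathcal T$ acts as multiplication by
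$$
\cos\theta_i\cos\theta_j+\sin\theta_i\sin\theta_j=\cos(\theta_i-\theta_j).
$$
Hence $\|\mathcal T(\bar u)-\bar u\|\le2(1-\cos(\theta/\ell))=O(\eta)$.

Assumption 2, applied to $s$ and $s^{-1}$, shows that $(u(s)-\bar u)\mathsf E$ and $\mathsf E(u(s)-\bar u)$ have norm at most $\eta$. By (4), $\mathcal T$ therefore changes $u(s)-\bar u$ by $O(\eta)$. This proves the claim.

*Step 2: correcting the first-order error.* Put $b(s)=(\pi(s)-u(s))\mathsf E$. Assumption 1 and Lemma 5(a) give
$$
b(s)=O(\sqrt\eta),\qquad b(s)=\mathsf Qb(s)+O(\eta). \tag{5}
$$
In particular $\mathsf Eb(s)=O(\eta)$, and so
$$
\pi(s)=u(s)+b(s)+b(s^{-1})^*+(1-\mathsf E)(\pi(s)-u(s))(1-\mathsf E)+O(\eta). \tag{6}
$$
By (4) and (5), $\mathcal T$ shrinks the term $b(s)$ by the factor $M$. We compensate in advance. Set $Z=M^{-1}-1$ and
$$
\pi'(s)=\pi(s)+b(s)Z+Z\,b(s^{-1})^*.
$$
Then $\pi'(1)=1$ and $\pi'(s^{-1})=\pi'(s)^*$. The operator $\pi'(s)$ has the expansion (6), with $b(s)M^{-1}$ and $M^{-1}b(s^{-1})^*$ in place of the second and third terms. Step 1, (4) and (5) now give
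$$
\mathcal T(\pi'(s))=\pi(s)+O(\eta). \tag{7}
$$

*Step 3: $\pi'$ satisfies the relations of $G_L$ up to $O(\eta)$.* The operator $Z$ is a function of the level. It vanishes on level $\ell$, and its values on consecutive levels differ by $O(1/\ell)$. Hence
$$
Z=\mathsf EZ,\qquad \mathsf Eu(s')Z=u(s')Z,\qquad [Z,u(s')]=O(1/\ell).
$$
Since $1/\ell\le\sqrt\eta$, it follows that
$$
Z\pi(s')-u(s')Z=Z\,b(s'^{-1})^*+[Z,u(s')]=O(\sqrt\eta).
$$
Multiplying on the left by $b(s)=O(\sqrt\eta)$, we obtain
$$
\pi(s)b(s')Z+b(s)Z\pi(s')=D(s,s')+O(\eta),
$$
where $D(s,s')=\big(\pi(s)\pi(s')-u(s)u(s')\big)Z$. Terms containing two factors $b$ are $O(\eta)$. Therefore
$$
\pi'(s)\pi'(s')=\pi(s)\pi(s')+D(s,s')+D(s'^{-1},s^{-1})^*+O(\eta).
$$
If $s,s'$ belong to the same letter, then $D(s,s')=b(ss')Z$. If they belong to adjacent letters, then $D(s,s')-D(s',s)=-[u(s),u(s')]Z=O(\eta)$ by assumption 2. In these two cases we get, respectively,
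$$
\pi'(s)\pi'(s')=\pi'(ss')+O(\eta),\qquad [\pi'(s),\pi'(s')]=O(\eta). \tag{8}
$$

*Step 4: dilation.* Let $x\in L$. By (8), the operator $U=\pi'(x)$ satisfies
$$
U^*U=1+O(\eta),\quad UU^*=1+O(\eta),\quad U^m=\pi'(x^m)+O(\eta)\quad(0\le m\le q_x).
$$
Replace $U$ by its unitary polar part, and move each point of the spectrum to a nearest $q_x$-th root of unity. Since $U^{q_x}=1+O(\eta)$, both operations change $U$ by $O(\eta)$. This gives a system on $K$ that agrees with $\pi'$ on syllables up to $O(\eta)$. By (8), its commutators along edges are $O(\eta)$.

The graph induced on $L$ is square-free. It has maximum degree at most $\Delta-1$, since each of its vertices is also adjacent to $v$. The induction hypothesis provides a representation $\sigma$ of $G_L$ on $K'\supseteq K$ with $P_K\sigma(s)|_K=\pi'(s)+O(\eta)$.

On $K'\otimes\mathbb C^r$ put $\rho(s)=\sigma(s)\otimes1$ and $\rho(v)=1\otimes\operatorname{diag}(\omega_v^a)$. Embed $K$ by the isometry $\xi\mapsto\sum_aX_a\xi\otimes|a\rangle$. By (7),
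$$
\Psi(s)=\mathcal T(P_K\sigma(s)|_K)=\pi(s)+O(\eta).
$$
Finally, $\Psi(v^m)=\sum_a\omega_v^{am}X_a^2$, which equals $u(v^m)$ on $S_0\supseteq S$. ∎

### 3.3 Restoring the remaining commutations

We now bring back the letters of $Y\setminus L$. This is the only step whose argument relies directly on the absence of squares.

**Lemma 7.** *Let $\eta$ be small. Let $\rho$ be a representation of $G_L\times\mathbb Z_r$ on a space containing $K$, whose compression to $K$ satisfies $\Psi(s)=\pi(s)+O(\eta)$ for all syllables $s$ of $L$. Then there is a representation $\hat\pi$ of $G_{Y\cup\{v\}}$ on a space $\hat K\supseteq K$ such that*
$$
P_K\hat\pi(s)|_K=\begin{cases}\pi(s)&\text{for syllables of }Y\setminus L,\\ \Psi(s)+O(\eta)&\text{for syllables of }L\cup\{v\}.\end{cases}
$$

*Proof.* For $t\in Y\setminus L$, let $\tau(t)=N(t)\cap L$. Its elements are common neighbours of the non-adjacent letters $t$ and $v$. So $\tau(t)$ is a clique, and the subgroup $\langle\tau(t)\rangle\subseteq G_L$ is finite.

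List the letters with $\tau(t)\ne\emptyset$ as $t_1,\dots,t_m$, where $m\le\Delta^2$. Define subsets of $G_L$ by
$$
A_0=\{1\},\qquad A_j=\langle\tau(t_j)\rangle A_{j-1},\qquad T=A_m^{-1}A_m .
$$
The set $T$ is symmetric. It has at most $q^{2\Delta^3}$ elements, each of degree at most $2\Delta^3$. Applying Lemma 5(b) with $K,\pi,\rho$ in the roles of $H,u,\pi$ gives
$$
\delta:=\sum_{g\in T}\|\pi(g)-\Psi(g)\|=O(\eta).
$$
In particular $\delta\le1$.

*Making the moments on $T$ exact.* Define $\Xi$ on $G_L\times\mathbb Z_r$ by $\Xi(1)=\delta\cdot1$, by $\Xi(g)=(1-\delta)(\pi(g)-\Psi(g))$ for $g\in T\setminus\{1\}$, and by $\Xi=0$ elsewhere. Then $\Xi(g^{-1})=\Xi(g)^*$. For a finitely supported family of vectors $\xi_g$, the Cauchy–Schwarz inequality gives
$$
\sum_{g,h}\langle\xi_g,\Xi(g^{-1}h)\xi_h\rangle\ \ge\ \Big(\delta-\sum_{g\ne1}\|\Xi(g)\|\Big)\sum_g\|\xi_g\|^2\ \ge\ 0 .
$$
Hence $\Psi'=(1-\delta)\Psi+\Xi$ is positive definite. It satisfies $\Psi'(1)=1$ and $\|\Psi'(g)-\Psi(g)\|\le2\delta$ for all $g$, and
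$$
\Psi'(g)=(1-\delta)\pi(g)\qquad(g\in T\setminus\{1\}). \tag{9}
$$
By Naimark's theorem [Pau02, Chapter 4], $\Psi'$ is the compression to $K$ of a representation $\rho'$ on some $\hat K\supseteq K$.

*A tensor structure.* Choose unit vectors $e_g$, $g\in A_m$, with all mutual inner products equal to $1-\delta$. Put
$$
N_j=\operatorname{span}\{e_g:g\in A_j\},\qquad K_j=\operatorname{span}\{\rho'(g)K:g\in A_j\}.
$$
By (9), the map $\rho'(g)\xi\mapsto\pi(g)\xi\otimes e_g$ preserves inner products. It identifies the chain $K=K_0\subseteq\dots\subseteq K_m$ with the chain of spaces $K\otimes N_j$.

If $a\in\langle\tau(t_j)\rangle$, then $aA_j=A_j$. So $K_j$ is invariant under $\rho'(a)$ and its inverse. On $K_j$, the operator $\rho'(a)$ acts as $\pi(a)\otimes V_a$, where $V_ae_g=e_{ag}$.

*The new representation.* Let $\hat\pi=\rho'$ on $L\cup\{v\}$. For $t\in Y\setminus L$, put $j(t)=j$ if $t=t_j$, and $j(t)=0$ if $\tau(t)=\emptyset$. Define
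$$
\hat\pi(t)=\begin{cases}\pi(t)\otimes1&\text{on }K_{j(t)},\\ 1&\text{on }\hat K\ominus K_{j(t)}.\end{cases}
$$
The order relations hold, as do the relations inside $L\cup\{v\}$. Two kinds of edges remain.

- Let $a\in\tau(t)$. On $K_{j(t)}$, the operators $\pi(t)\otimes1$ and $\pi(a)\otimes V_a$ commute. On the orthogonal complement, $\hat\pi(t)=1$.
- Let $t,t'\in Y\setminus L$ be adjacent, with $j=j(t)\le j'=j(t')$. Both operators preserve $K\otimes N_j$, $K\otimes(N_{j'}\ominus N_j)$ and $\hat K\ominus K_{j'}$. They commute on the first space because $\pi(t)$ and $\pi(t')$ do. On the other two, $\hat\pi(t)=1$.

So $\hat\pi$ is a representation. Each $\hat\pi(t)$ restricts to $\pi(t)$ on $K=K\otimes e_1$. The syllables of $L\cup\{v\}$ compress to $\Psi'=\Psi+O(\eta)$. ∎

**Example (running example).** Label the pentagon cyclically as $v,a,t,t',a'$, with $v$ the last letter added. Then $L=\{a,a'\}$, $\tau(t)=\{a\}$ and $\tau(t')=\{a'\}$. We get $A_1=\langle a\rangle$ and $A_2=\langle a'\rangle\langle a\rangle$. Merging $t$ and $t'$ produces a square. In that case $\tau(t)=\{a,a'\}$ generates an infinite group, and no finite set $T$ is available.

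### 3.4 Proof of Proposition 4

Put $\eta_0=\varepsilon+\ell^{-2}$. We may assume $\eta_0\le q^{-c_1}$ for a large $c_1(\Delta)$, since otherwise the trivial representation satisfies the conclusion. This makes all the errors below small.

Colour the letters with $\kappa$ colours so that distinct letters at distance at most two have different colours. A greedy colouring achieves this. Let $Y_i$ be the set of letters of colour at most $i$, and put
$$
R_i=\kappa-i+1,\qquad j_i=(\kappa-i)(2\ell+1).
$$
We show by induction on $i$ that some representation of $G_{Y_i}$, on a space containing $H$, is $\eta_i$-close to $u$ at each $x\in Y_i$ on $H(x,R_i,j_i)$, where $\eta_{i-1}\le\eta_i=O(\eta_{i-1})$. For $i=0$ there is nothing to prove.

Add the letters $v$ of colour $i$ one after another, using Lemmas 6 and 7 with
$$
S=H(v,R_i,j_i),\qquad S'=H(v,R_i,j_{i-1}),\qquad \eta=\eta_{i-1}.
$$
Adding $v$ changes the compressions $P_H\pi(s)|_H$ only for letters of $N(v)$, and only by $O(\eta_{i-1})$. The sets $N[v]$ for letters of one colour are pairwise disjoint. So when $v$ is added, the compressions of its neighbours are still those obtained after colour $i-1$.

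For a neighbour $x$ of $v$ we have $S'\subseteq H(x,R_{i-1},j_{i-1})$, which gives assumption 1 of Lemma 6. Assumption 2 follows from (3). The new letter $v$ is then $O(\eta_{i-1})$-close on $S$.

By disjointness again, each earlier letter is changed at most once while colour $i$ is processed. Since $H(x,R_i,j_i)\subseteq H(x,R_{i-1},j_{i-1})$, the claim for $i$ follows.

There are only $\kappa$ colours, so $\eta_\kappa=O(\eta_0)$. As $Y_\kappa=X$ and $H(x,R_\kappa,j_\kappa)=H_0$, the proof is complete. ∎

## 4 Convergence of the hierarchy

### 4.1 Projective measurements

*Proof of Theorem 1.* Take first $B=B_d^{\rm loc}$. By (1) we may assume $d\ge3\kappa+2$. Let $\ell$ be the largest integer with $\kappa(2\ell+1)+2\le d$. Then $\ell\ge1$ and $\ell\ge d/(7\kappa)$.

Let $y$ be an optimal solution of the SDP. Factor its moment matrix as $y(g^{-1}h)=\langle[g],[h]\rangle$, with vectors $[g]$, $g\in B$, spanning a space $H$.

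For a letter $x$, consider those $g$ for which the whole coset $\langle x\rangle g$ lies in $B$. On the span of the corresponding vectors, $[g]\mapsto[xg]$ preserves inner products. It therefore defines a unitary whose $q_x$-th power is the identity. Extending it by the identity on the orthogonal complement gives a system $u$ on $H$.

Let $H_0=\operatorname{span}\{[f]:f\in F\}$. Suppose $w$ is a product of at most $d$ syllables whose letters lie within distance $\kappa$ of a common vertex. Induction on the number of syllables gives
$$
u(w)[f]=[wf]\qquad(f\in F). \tag{10}
$$
For syllables $s,s'$ of adjacent letters, $ss'wf=s'swf$ in $G$. Thus (10) and the choice of $\ell$ show that (3) holds with $\varepsilon=0$. Proposition 4 gives a representation $\pi$ that is $O(d^{-2})$-close to $u$ on $H_0$.

Let $\psi=[1]$, and let $w_g$ be the word fixed for $g\in\operatorname{supp}p$. Applying (10) one syllable at a time gives $u(w')\psi=[w']\in H_0$ for every suffix $w'$ of $w_g$ or of $w_g^{-1}$. In particular $\langle\psi,u(w_g)\psi\rangle=y(g)$. Lemma 5(b) now yields
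$$
|\langle\psi,\pi(g)\psi\rangle-y(g)|=O(k^2/d^2).
$$
Summing over $g$, we obtain
$$
p^{\rm opt}\le\langle\psi,\pi(p)\psi\rangle\le p_B+O(k^2/d^2)\,\|p\|_1 .
$$

Now take $B=B_d$. If $d\ge2k$, use $B_d\supseteq B^{\rm loc}_{d-k}$ and $d-k\ge d/2$. If $k\le d<2k$, use (1). ∎

### 4.2 An approximation scheme

*Proof of Corollary 2.* Choose $d=O(k/\sqrt\varepsilon)$ so that the error in Theorem 1 is at most $\varepsilon\|p\|_1/2$. By (2), the local basis $B$ has size at most $n|F|\,2^{O(d)}$. The moment matrix can be built in time polynomial in this size and the input, using normal forms for graph products of groups [Gre90].

The feasible set lies in the region $|y(g)|\le1$. By diagonal dominance, it contains every $y$ with $y(1)=1$, $y(g^{-1})=\overline{y(g)}$ and $|y(g)|\le1/|B|$ for $g\ne1$. The ellipsoid method [GLS88] therefore solves the SDP to accuracy $\varepsilon\|p\|_1/2$ in polynomial time. ∎

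The classical problem behaves differently on the same graphs. Maximum cut is hard to approximate within some constant factor on graphs of bounded degree [PY91, ALMSS98]. Replacing each edge by a path of length three increases the maximum cut by exactly $2|E|$ and removes all squares. So, for some fixed $\varepsilon>0$, it is NP-hard to approximate the minimum of $p=\sum_{\{x,y\}\in E}xy$ over assignments $\pm1$ to within $\varepsilon\|p\|_1$ on square-free graphs of bounded degree. By Corollary 2, the quantum minimum of the same polynomial can be approximated to every fixed accuracy in polynomial time.

The degree bound cannot be dropped from Theorem 1. Complete graphs are square-free, and on them parity instances keep a constant relative error up to levels proportional to $n$ [Gri01, Sch08].

### 4.3 Unitary variables

*Proof of Theorem 3.* Let $A$ be the group generated by $X$ with the commutation relations only, and let $y$ be optimal for level $d$. Choose an integer $N\ge2$ with $D:=\lfloor d/N\rfloor\ge k$. Let $G$ be the quotient of $A$ by the relations $x^N=1$.

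Attach a copy of $\mathbb C^N$ to each letter, and define matrices over $\mathbb C[A]$ by
$$
\varphi(x)=\sum_{j=0}^{N-2}x\otimes|j+1\rangle\langle j|_x+x^{1-N}\otimes|0\rangle\langle N-1|_x .
$$
These matrices are unitary, satisfy $\varphi(x)^N=1$, and commute along edges. So $\varphi$ defines a $*$-homomorphism on $\mathbb C[G]$. The entries of the image of a syllable have degree less than $N$.

Let $\Omega$ be the normalized uniform superposition of the basis vectors $|\mathbf j\rangle$, $\mathbf j\in\mathbb Z_N^X$. Extend $y$ linearly, and set $y'(g)=y(\langle\Omega|\varphi(g)|\Omega\rangle)$. For $f\in\mathbb C[G]$ of degree at most $D$,
$$
y'(f^*f)=\sum_{\mathbf j}y(f_{\mathbf j}^*f_{\mathbf j})\ge0,\qquad f_{\mathbf j}=\langle\mathbf j|\varphi(f)|\Omega\rangle,
$$
because each $f_{\mathbf j}$ has degree at most $d$. Hence $y'$ is feasible for $G$ at level $D$.

Let $w$ be a word of at most $k$ letters $x^{\pm1}$. Each column of $\varphi(w)$ has one non-zero entry, which is an element of $A$ of degree at most $kN\le d$. This entry equals $w$ unless some letter moves its index between $0$ and $N-1$. That happens for at most a fraction $k/N$ of the columns. Therefore $|y'(w)-y(w)|\le2k/N$.

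Every representation of $G$ is one of $A$. Applying Theorem 1 to the image of $p$ in $\mathbb C[G]$ gives
$$
p^{\rm opt}-p_{B_d}\le\Big(\frac{2k}{N}+N^c\,\frac{k^2}{D^2}\Big)\|p\|_1 .
$$
Take $\alpha=1/(c+3)$ and $N=\lceil d^{\alpha}\rceil$. This proves the bound for all $d$ above a threshold depending on $\Delta$ and $k$. The remaining values are covered by the trivial bound (1). ∎

### 4.4 Graphs with a square

The converse is essentially known [Lin25, GS25]. We include the reduction to our setting.

**Proposition 8.** *Suppose $\mathcal G$ has an induced square, and that the variables are unitaries or measurements with at least three outcomes. Then no algorithm approximates $p^{\rm opt}$ to a prescribed accuracy. In particular, there is no computable function $f(k,d)$, tending to zero with $d$ for each $k$, such that $p^{\rm opt}-p_{B_d}\le f(k,d)\|p\|_1$ for all $p$.*

*Proof.* By [Lin25], it is undecidable whether a two-player game has commuting-operator value $1$ or less than $1/2$, given that one of these holds.

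The square generates a direct product of two free products, each containing explicit free subgroups of every finite rank. Given a game with $m$ answers, choose free generators $g_i$ in the first factor for Alice's questions and $h_j$ in the second for Bob's. For a primitive $m$-th root of unity $\omega$, put
$$
M_a(g)=\frac1{m^2}\Big(\sum_{l=0}^{m-1}\omega^{-al}g^l\Big)^*\Big(\sum_{l=0}^{m-1}\omega^{-al}g^l\Big).
$$
These elements are positive and sum to $1$. They are the spectral projections of $g$ in any representation where $g^m=1$.

Let $-p$ be the winning probability written in terms of the products $M_a(g_i)M_b(h_j)$. Every representation gives a commuting POVM strategy. Conversely, every projective commuting strategy gives a representation of the subgroup generated by the $g_i$ and $h_j$, which is contained in the representation it induces on the whole group. The two kinds of strategy have the same optimal value [Fri12]. So $-p^{\rm opt}$ is the value of the game, and it cannot be approximated. A computable $f$ would allow such an approximation by solving a single SDP. ∎

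Together with Theorems 1 and 3, this settles the question for each fixed graph. For unitaries, or for measurements with at least three outcomes, the hierarchy has a computable convergence rate if and only if the commutation graph is square-free.

## 5 Discussion

We have added error bounds to the PCPO relaxations of [MBP26] and identified the commutation graphs for which such bounds can exist. For projective measurements on square-free graphs of bounded degree, a level independent of the number of measurements achieves any prescribed relative accuracy. A local monomial basis already suffices.

The results have limitations. The exponent $c(\Delta)$ produced by the induction is very large, so the bounds are not practical numerical estimates. The rounded measurements may act on an infinite-dimensional space. We have not treated additional polynomial constraints or the tracial hierarchy, and Proposition 8 does not cover binary measurements.

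Two questions about the rate remain. We do not know whether the exponent $2$ is optimal for measurements with finitely many outcomes, or whether convergence is in fact exponential. We also do not know whether the rate $O(1/d^2)$ extends to unitary variables, where discretization costs a power of $d$.

## References

- [ABRB26] A. Almasi, D. Bugár, C. Rouzé, P. Brown. Convergence rates of sum-of-Hermitian-squares hierarchies for the Pauli algebra. arXiv:2606.04940.
- [ALMSS98] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45 (1998).
- [BM26] M. Bermejo Morán, A. Mishra. PCPOP.jl: A Julia package for partially commutative polynomial optimization. arXiv:2607.09339.
- [CFKS87] H. Cycon, R. Froese, W. Kirsch, B. Simon. *Schrödinger Operators*. Springer, 1987.
- [CV15] M. Coudron, T. Vidick. Interactive proofs with approximately commuting provers. arXiv:1510.00102.
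- [DLTW08] A. Doherty, Y.-C. Liang, B. Toner, S. Wehner. The quantum moment problem and bounds on entangled multi-prover games. CCC 2008.
- [FFW26] F. Fournier-Facio, R. Willett. The local lifting property, property FD, and stability of approximate representations. arXiv:2603.18456.
- [FNT14] T. Fritz, T. Netzer, A. Thom. Can you compute the operator norm? arXiv:1207.0975.
- [Fri12] T. Fritz. Tsirelson's problem and Kirchberg's conjecture. arXiv:1008.1168.
- [GLS88] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- [Gre90] E. Green. *Graph products of groups*. PhD thesis, University of Leeds, 1990.
- [Gri01] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theoret. Comput. Sci.* 259 (2001).
- [GS25] I. Goldbring, T. Sinclair. On definability of C\*-tensor norms. arXiv:2509.15086.
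- [JKLM26] A. Jindal, I. Klep, J. Levenson, S. McCullough. Fejér–Riesz factorization for free products. arXiv:2611.08554.
- [JKM26] A. Jindal, I. Klep, S. McCullough. Operator-valued Positivstellensätze on matrix convex sets and free products of finite abelian groups. arXiv:2604.27062.
- [KCBS08] A. Klyachko, M. A. Can, S. Binicioğlu, A. Shumovsky. Simple test for hidden variables in spin-1 systems. *Phys. Rev. Lett.* 101 (2008).
- [KLM26] I. Klep, N. Leijenhorst, V. Magron. Quantitative semidefinite certificates for ground-state energies of Pauli Hamiltonians. arXiv:2605.29959.
- [Lin25] J. Lin. $\mathrm{MIP}^{co}=\mathrm{coRE}$. arXiv:2510.07162.
- [MBP26] A. Mishra, M. Bermejo Morán, S. Pironio. Partially-commutative polynomial optimization. arXiv:2607.08841.
- [NPA08] M. Navascués, S. Pironio, A. Acín. A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations. *New J. Phys.* 10 (2008).
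- [NT13] T. Netzer, A. Thom. Real closed separation theorems and applications to group algebras. *Pacific J. Math.* 263 (2013).
- [Oza13] N. Ozawa. Tsirelson's problem and asymptotically commuting unitary matrices. *J. Math. Phys.* 54 (2013).
- [Pau02] V. Paulsen. *Completely Bounded Maps and Operator Algebras*. Cambridge University Press, 2002.
- [PNA10] S. Pironio, M. Navascués, A. Acín. Convergent relaxations of polynomial optimization problems with noncommuting variables. *SIAM J. Optim.* 20 (2010).
- [PY91] C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. System Sci.* 43 (1991).
- [Sch08] G. Schoenebeck. Linear level Lasserre lower bounds for certain k-CSPs. FOCS 2008.
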